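\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\O{{\mathcal O}}
\def\N{{\mathcal N}}
\def\I{{\mathcal I}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cQ{{\mathcal Q}}
\def\cU{{\mathcal U}}
\def\HH{{\mathfrak H}}
\def\LL{{\mathfrak L}}
\def\Con{{\mathfrak C}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\def\cong{\simeq}

\title[Elliptic curves on prime Fano threefolds]{A direct construction of elliptic curves and Ulrich bundles on prime Fano threefolds}
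\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^{g+1}$ be any smooth prime Fano threefold of degree $2g-2$. We give a short proof of the theorem of Ciliberto, Flamini and Knutsen that, for $\lfloor\frac{g+3}{2}\rfloor\leq d\leq g+3$, the Hilbert scheme of smooth elliptic curves of degree $d$ in $X$ has a $d$--dimensional component whose general member has the largest possible linear span. For $d\geq4$ we show that every such component is reduced. For $d=3$ we determine all exceptions to reducedness; one of them, which occurs on the Fermat quartic, has to be added to the original statement. We use neither Mukai's models, nor the period map of $K3$ surfaces, nor deformations of $X$. The existence of rank--two $ACM$ bundles and of stable Ulrich bundles of all even ranks follows.
\end{abstract}

\maketitle

\section{Introduction}

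Let $X$ be a smooth threefold embedded in a projective space. A vector bundle $\E$ on $X$ is $ACM$ if $H^1(\E(t))=H^2(\E(t))=0$ for all $t\in\ZZ$, and it is \emph{Ulrich} if $\E(-1)$, $\E(-2)$ and $\E(-3)$ have no cohomology. Ulrich bundles are $ACM$ and semistable, and the stable ones are slope--stable (see \cite{Be2} and \cite[Thm.~2.9]{CH}).

On a prime Fano threefold, the Serre construction relates such bundles to elliptic curves. Brambilla and Faenzi \cite{BF} settled the existence of rank--two $ACM$ bundles when $X$ is \emph{ordinary}, that is, when some line $\ell\subset X$ has $h^1(\N_{\ell/X})=0$. Ciliberto, Flamini and Knutsen \cite{CFK} treated arbitrary $X$ by constructing the curves. We give a simpler proof of their main result \cite[Thm.~1.1]{CFK}. Set $d_g:=\lfloor\frac{g+3}{2}\rfloor$, and call a component of a scheme \emph{reduced} if the scheme is reduced at its general point.

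\begin{thm}\label{thm:main}
Let $X\subset\PP^{g+1}$ be a smooth prime Fano threefold of degree $2g-2$, and let $d_g\leq d\leq g+3$. The Hilbert scheme of smooth elliptic curves of degree $d$ in $X$ has an irreducible component of dimension $d$ whose general member is an elliptic normal curve if $d\leq g+2$, and is non--degenerate if $d=g+3$. There is a reduced such component, except precisely in the following cases:
\begin{itemize}
\item[(a)] $(g,d)=(4,3)$ and $X$ lies on a singular quadric;
\item[(b)] $(g,d)=(3,3)$ and $X$ is not ordinary.
\end{itemize}
In both cases the Hilbert scheme has pure dimension $3$ and all its tangent spaces have dimension $4$. In case \textup{(a)} it is irreducible.
\end{thm}

This differs from the statement in \cite{CFK} by the exception (b), which cannot be removed. Indeed, on the Fermat quartic the Hilbert scheme of smooth plane cubics is nowhere reduced (Proposition \ref{prop:cubics} and Remark \ref{rem:fermat}), contrary to \cite[Lemma 3.10]{CFK}. This is consistent with \cite[Thm.~3.2]{BF}, which identifies the corresponding moduli space of bundles with the Hilbert scheme of lines.

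For completeness we also derive the two applications given in \cite{CFK}, the first with the same correction.

\begin{thm}\label{thm:acm}
For $X$ and $d$ as above there is a slope--stable $ACM$ bundle $\F$ of rank two with $\det\F=\O_X(1)$, $c_2(\F)\cdot\O_X(1)=d$ and $h^0(\F(-1))=0$. The moduli space of such bundles has a component of dimension $2d-g-2$, which can be chosen reduced outside cases \textup{(a)} and \textup{(b)}. In case \textup{(a)} the moduli space is one point with a one--dimensional tangent space. In case \textup{(b)} it is a curve with two--dimensional tangent spaces.
\end{thm}

\begin{thm}\label{thm:ulrich}
For every $h\geq1$, the moduli space of stable Ulrich bundles of rank $2h$ and determinant $\O_X(3h)$ on $X$ is nonempty and has a reduced component of dimension $h^2(g+3)+1$.
\end{thm}

The proof of Theorem \ref{thm:main} has three parts.

First, reducedness is proved once, for all components in question and all $d\geq4$, independently of any construction (\S\ref{sec:ell}). An obstructed family would force too many curves onto one surface. This replaces the case analysis and the limits of normal bundles in \cite{CFK}.

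Second, for $g\geq6$ we find a curve of degree $d_g$ on a member of a Lefschetz pencil on $X$ itself (\S\ref{ss:base}). In \cite{CFK} this step rests on the surjectivity of the period map, on Mukai's theorem that Brill--Noether general $K3$ surfaces extend to Fano threefolds, and on the irreducibility of the family of these threefolds. Our setting is taken from Bayer, Kuznetsov and Macr\`i \cite{BKM}, whose results include this step for even $g$. They use Lazarsfeld's bundles \cite{La} along the pencil and show that an extension class, studied earlier by Voisin \cite{Vo1}, vanishes on some member. For even $g$ we replace their analysis of this class by a short comparison of two bundles. For $g=7,9$ we follow their idea, and obtain the vanishing from a Chern class count.

Third, we raise the degree by attaching a line, as in \cite{CFK} and, in terms of sheaves, in \cite{BF}. For the last degrees we attach a conic instead (\S\ref{ss:ind}). Conics cover $X$, which makes them easier to put in general position.

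Arguments like those of Proposition \ref{prop:unob} are familiar for rational curves (see \cite{Is,LT}), and Lemma \ref{lem:good} is of Grauert--M\"ulich type. Theorem \ref{thm:acm} is deduced in \S\ref{sec:acm} essentially as in \cite{CFK}. In \S\ref{sec:ulrich} we shorten the method of \cite{CH,CFK} by deforming a direct sum instead of iterated extensions.

\medskip
We work over $\CC$.

\section{Basics on prime Fano threefolds}\label{sec:basics}

From now on $X\subset\PP^{g+1}$ is a smooth, linearly normal threefold of degree $2g-2$, with hyperplane class $H=-K_X$ and $\Pic(X)=\ZZ H$. Then $g\in\{3,\ldots,10,12\}$ and $X$ is projectively normal \cite{IP}. The degree of any surface in $X$ is a multiple of $2g-2$. In particular, hyperplane sections are integral, and no surface in $X$ lies in two hyperplanes.

For $g=3,4,5$, the threefold is a complete intersection of type $(4)$, $(2,3)$, $(2,2,2)$, respectively \cite{IP}. Its hyperplane sections then have isolated singularities, because $\N^*_{X/\PP^{g+1}}(1)$ is a sum of negative line bundles and has no nonzero section on any integral curve.

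We will use the following standard facts.

\smallskip
\emph{Lines.} The Hilbert scheme $\LL$ of lines in $X$ is nonempty of pure dimension one, and $h^1(\N_{\ell/X})\leq1$ for every line $\ell$ (see \cite[Ch.~4]{IP}, \cite[\S2]{KPS}). If $g=3$, either some component of $\LL$ sweeps out a surface that is not a cone, or $X$ contains $40$ cones \cite[p.~496]{HT}.

\smallskip
\emph{Conics.} Every component of the Hilbert scheme of conics in $X$ has dimension two. Either its members lie on a fixed cone in $X$, or they cover $X$ and the general one is smooth with trivial normal bundle. Components of the second kind exist (see \cite[\S4]{Is}, \cite[Ch.~4]{IP}, \cite[\S2.3]{KPS}). We fix one, and let $\Con$ be its open subset of smooth conics with trivial normal bundle. The universal conic over $\Con$ is \'etale over $X$. Hence a conic of $\Con$ deforms along with any of its points, and a general one misses any given closed set of dimension at most one. As surfaces in $X$ are ample, a general conic therefore meets any given dense open subset of a surface.

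\smallskip
\emph{Curve sections.} A very general hyperplane section is a $K3$ surface with Picard group $\ZZ H$ \cite[Thm.~3.33]{Vo2}. By \cite{La}, a general curve section $C$ of $X$ is then Brill--Noether--Petri general. In particular,
\begin{equation}\label{eq:BN}
h^0(A)\,h^1(A)\leq g\quad\text{for all } A\in\Pic(C).
\end{equation}
Moreover $W^1_{d_g}(C)$ is a smooth projective curve if $g$ is odd, and consists of $\frac{(2k)!}{k!(k+1)!}$ distinct points if $g=2k$ \cite[Ch.~V]{ACGH}.

\smallskip
\emph{Deformations.} If $Z\subset X$ is a curve with at most nodes, every component of the Hilbert scheme through $[Z]$ has dimension at least $\chi(\N_{Z/X})=\deg Z$ \cite[Thm.~I.2.15]{Ko}.

\section{Elliptic curves and rank--two bundles}\label{sec:ell}

For $d_g\leq d\leq g+3$, let $\HH_d$ be the Hilbert scheme of smooth elliptic curves $E\subset X$ of degree $d$ whose span is as large as possible, that is,
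\[ h^0(\I_{E/X}(1))=\max\{0,\,g+2-d\}. \]
These are the elliptic normal curves if $d\leq g+2$, and the non--degenerate ones if $d\geq g+2$. The scheme $\HH_d$ is open in the Hilbert scheme of $X$. Here we describe its local structure; in \S\ref{sec:proof} we show that it is nonempty.

\begin{lemma}\label{lem:surface}
If $d\geq4$, no irreducible surface $\Sigma\subset X$ contains a $(d-1)$--dimensional family of curves of $\HH_d$.
\end{lemma}

\begin{proof}
Suppose otherwise. We work on a resolution of $\Sigma$, with canonical class $K$, and let $E$ be the strict transform of a general curve of the family. Then $h^0(\O_E(E))\geq d-1\geq3$, whence $E^2\geq d-1$. The Hodge index theorem gives $\deg\Sigma\leq d^2/(d-1)$, so
\[ \deg\Sigma\leq d+1\leq g+4<2(2g-2). \]
Thus $\Sigma$ is a hyperplane section. The curves are then degenerate, so $d\leq g+1$, and $2g-2\leq d+1$ forces $g\leq4$. Hence $\Sigma$ has isolated singularities, and $(K+H)\cdot H=2g-2$.

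Since $E$ is nef and big, $H^1(-E)=0$, so the irregularity is at most $h^1(\O_E)=1$. Riemann--Roch now gives $h^0(K+H)\geq g-1\geq2$. On the other hand $(K+H)\cdot E=d-E^2\leq1$. This implies $h^0(\O_E(K+H))\leq1$ and, as $E$ is nef, $h^0(K+H-E)=0$. So $h^0(K+H)\leq1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:unob}
If $d\geq4$, the general member $E$ of any component of $\HH_d$ has $h^1(\N_{E/X})=0$. Hence every component is reduced of dimension $d$.
\end{prop}

\begin{proof}
Suppose that $h^1(\N_{E/X})\neq0$ on a whole component, of dimension $n\geq d$. Let $T$ be the smooth locus of its reduction. By Serre duality, every $E\in T$ has a nonzero map $\N_{E/X}\to\O_E$. This map kills all sections that vanish somewhere, so these sections lie in one line subbundle of $\N_{E/X}$.

By Lemma \ref{lem:surface}, the universal curve over $T$ dominates $X$. Fix a general $E\in T$. For all but finitely many $x\in E$, the evaluation map is smooth at $(E,x)$. For such $x$, the locus of curves through $x$ has a unique component $T_x$ containing $[E]$, and $\dim T_x=n-2$. Tangent vectors to $T_x$ are sections of the normal bundle vanishing at $x$. By the first paragraph, the evaluation map of the family over $T_x$ has rank at most two. Hence the curves of $T_x$ sweep out an irreducible surface $\Sigma_x$.

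Let $y\in E$ be another such point. Near $[E]$, the curves of $T_x$ through $y$ form a family of dimension at least $(n-1)-2\geq1$. They belong to $T_y$ and sweep out a surface, so $\Sigma_y=\Sigma_x$. Thus one surface contains the curves of all the $T_y$. Infinitely many of the $T_y$ are distinct, since a curve other than $E$ contains only finitely many points of $E$. So this surface contains a family of dimension at least $n-1\geq d-1$, against Lemma \ref{lem:surface}.
\end{proof}

The degree $d=3$ occurs only for $g\leq4$, and $\HH_3$ contains all smooth elliptic cubics in $X$.

\begin{prop}\label{prop:cubics}
Every component of $\HH_3$ has dimension $3$. Let $E\in\HH_3$.
\begin{itemize}
\item[(i)] If $g=3$ and $\ell$ is the line residual to $E$ in its plane, then $h^1(\N_{E/X})=h^1(\N_{\ell/X})$.
\item[(ii)] Let $g=4$ and let $Q$ be the quadric containing $X$. If $Q$ is smooth, then $h^1(\N_{E/X})=0$. Otherwise $h^1(\N_{E/X})=1$ and $\HH_3$ is irreducible.
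\end{itemize}
\end{prop}

\begin{proof}
Let $\Lambda$ be the plane of $E$, with coordinate ring $P=\CC[x_0,x_1,x_2]$.

(i) Write the equation of $X$ as $cl+x_3a+x_4b$, where $c,l\in P$ define $E$ and $\ell$. The sequence
\[ 0\longrightarrow\N_{E/X}\longrightarrow\O_E(3)\oplus\O_E(1)^{\oplus2}\xrightarrow{(l,a,b)}\O_E(4)\longrightarrow0 \]
identifies $H^1(\N_{E/X})$ with the degree four part of $P/(c,l,a|_\Lambda,b|_\Lambda)$. Exchanging $c$ and $l$ gives the same description of $H^1(\N_{\ell/X})$. The pairs $(\ell,\Lambda)$ form a $\PP^2$--bundle over $\LL$, which gives the dimension.

(ii) The plane $\Lambda$ lies in $Q$, and $E=X\cap\Lambda$. Write the equation of $Q$ as $x_3l_3+x_4l_4+x_5l_5$. Then $\N_{E/X}$ is the kernel of the surjection $(l_3,l_4,l_5):\O_E(1)^{\oplus3}\to\O_E(2)$. So $H^1(\N_{E/X})$ is the degree two part of the coordinate ring of the linear space $\Lambda\cap\operatorname{Sing}Q$. If $Q$ is smooth, this is zero, and the planes in $Q$ form two copies of $\PP^3$. If not, $\operatorname{Sing}Q$ is one point, because it misses the smooth divisor $X$. The planes in $Q$ then all contain this point and form a single $\PP^3$.
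\end{proof}

\begin{remark}\label{rem:fermat}
It is well known that the Fermat quartic $\sum x_i^4=0$ is not ordinary. To see this, let $\ell$ be a line on it. The fourth powers of at most five pairwise non--proportional binary linear forms are independent, so each nonzero $x_i|_\ell$ is proportional to another one. Hence the partial derivatives $4x_i^3|_\ell$ span a space of dimension at most two. In the notation above this space contains $c|_\ell,a|_\ell,b|_\ell$, so $h^1(\N_{\ell/X})\geq5-4=1$.
\end{remark}

For $E\in\HH_d$, the Serre construction gives a rank--two bundle $\F$ with
\begin{equation}\label{eq:serre}
0\longrightarrow\O_X\longrightarrow\F\longrightarrow\I_{E/X}(1)\longrightarrow0,\qquad \F|_E\cong\N_{E/X}.
\end{equation}
It has $\det\F=\O_X(1)$ and $h^0(\F(-1))=0$, so it is slope--stable.

Assume $d\leq g+1$ and set $V:=H^0(\F)$, which has dimension $g+3-d\geq2$. By stability, each nonzero $s\in V$ vanishes along a curve $E_s$, and $s'\mapsto s\wedge s'$ gives an isomorphism
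\begin{equation}\label{eq:wedge}
V/\langle s\rangle\cong H^0(\I_{E_s/X}(1)).
\end{equation}
In particular $E_s\in\HH_d$ for general $s$. We record two consequences.
\begin{itemize}
\item[(A)] If $\dim V\geq3$, then $V$ generates $\F$ outside a closed set of dimension at most one. Indeed, it does so outside the intersection of two hyperplane sections $s\wedge s'=s\wedge s''=0$.
\item[(B)] Let $U$ be a dense open subset of a subspace of $V$ of dimension at least two. Then a general conic of $\Con$ meets $E_s$ for some $s\in U$. Indeed, the curves of a pencil $\langle s,s'\rangle$ cover the surface $s\wedge s'=0$.
\end{itemize}

We call $E$ \emph{good} if some $q\in\Con$ meets it in exactly one reduced point. Then $\F|_q$ is an extension of $\O_{\PP^1}(1)$ by itself, so
\begin{equation}\label{eq:balanced}
\F|_q\cong\O_{\PP^1}(1)^{\oplus2}\quad\text{for general } q\in\Con.
\end{equation}
Conversely, \eqref{eq:balanced} and (B) imply that some $E_s\in\HH_d$ is good.

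\begin{lemma}\label{lem:good}
If $5\leq d\leq g$ and $\HH_d\neq\emptyset$, then $\HH_d$ contains a good curve.
\end{lemma}

\begin{proof}
Suppose not, and let $\F$ come from a general member of a component of $\HH_d$. For general $q\in\Con$, the bundle $\F|_q$ is generated by $V$ and \eqref{eq:balanced} fails. So $\F|_q=M_q\oplus\O_q$ with $M_q\cong\O_{\PP^1}(2)$.

We claim that, for general $x\in X$, the line $(M_q)_x\subset\F_x$ is the same for all $q\in\Con$ through $x$. If so, these lines define a saturated subsheaf $\O_X(a)\subset\F$, which restricts to $M_q$ on a general conic. Then $a=1$, contradicting $h^0(\F(-1))=0$.

To prove the claim, let $s$ be a general section vanishing at $x$, and put $E:=E_s$ and $\N:=\N_{E/X}\cong\F|_E$. As $x$ is general, $s$ is general in $V$, so $h^1(\N)=0$ by Proposition \ref{prop:unob}. Any $q\in\Con$ through $x$ is a general conic, and $x$ is a general point of it. The sections in $V$ that restrict to sections of $M_q$ generate $M_q$, and $s$ is a general such section vanishing at $x$. Hence $E\cap q$ consists of two distinct reduced points $x,y$, and $(M_q)_x$ is the image of $T_xq$ in $\N_x$.

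Let $v\in H^0(\N)$ vanish at $y$. It is tangent to a family $E_t$ in $\HH_d$, and we can choose points $y_t\in E_t$ with $y_0=y$ and zero velocity at $t=0$. The deformation $q_t$ of $q$ through $y_t$ is then constant to first order. Since $E_t$ is not good, $q_t$ meets it again at a point $x_t$ near $x$. The velocity of $x_t$ at $t=0$ is tangent to $q$ and projects to $v(x)$. Therefore
\begin{equation}\label{eq:value}
v(x)\in(M_q)_x\quad\text{for all } v\in H^0(\N(-y)).
\end{equation}
In particular $h^1(\N(-x-y))\neq0$, so there is a nonzero map $\N\to\O_E(x+y)$. Its kernel $L$ has degree at least $d-2>d/2$. Thus $L$ is the maximal destabilizing subbundle of $\N$, and does not depend on $q$. Finally, $L(-y)$ has degree at least two and so is globally generated. Hence \eqref{eq:value} gives $(M_q)_x=L_x$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The base case $d=d_g$}\label{ss:base}
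We begin with the complete intersections, where the curves are classical (compare \cite[\S3.1]{BF}).

\begin{prop}\label{prop:low}
If $g\leq5$, then $\HH_{d_g}$ contains a good curve. If $g=3$, it can be chosen residual to any given line $\ell\subset X$.
\end{prop}

\begin{proof}
Let $\Pi$ denote the plane of a general conic $q\in\Con$. It suffices to find a positive--dimensional family of curves of $\HH_{d_g}$ whose spans $\Lambda$ meet $\Pi$ in at most a point, since a general conic meets some member of such a family.

Let $g=3$. The cubics residual to $\ell$ are the fibers of the projection $\operatorname{Bl}_\ell X\to\PP^2$, so the general one is smooth. Write $X\cap\Pi=q+q'$. The conic $q'$ determines $q$, so it moves in a two--dimensional family. This family does not lie on a cone, for then $\Pi$, and hence $q$, would lie in a fixed tangent hyperplane of $X$. So $q'$, like $q$, misses $\ell$. Thus $\Pi\cap\ell=\emptyset$, and every plane $\Lambda\supset\ell$ meets $\Pi$ in one point.

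Let $g=4$ or $5$. There is a quadric $Q\supset X$ of rank at most $6$ that does not contain the general $\Pi$. For $g=4$, take the unique quadric. If $\Pi\subset Q$, then $q$ is residual to a line of $X$, and each such line lies in at most two planes of $Q$; this accounts for at most a one--dimensional family of conics. For $g=5$, the quadrics through $X$ that contain a given $\Pi$ form a line in the net, while the singular ones form a reduced curve of degree $7$ \cite[Prop.~1.2]{Be1}.

The quadric $Q$ contains linear spaces $\Lambda\cong\PP^{g-2}$. Its smooth locus is homogeneous and contains $X$. By Kleiman's transversality theorem, a general translate of $\Lambda$ cuts out on $X$ a smooth plane cubic if $g=4$, and a smooth intersection of two quadrics in $\PP^3$ if $g=5$. The linear space $\Lambda\cap\Pi$ lies in $Q\cap\Pi=q$, so it is at most a point.
\end{proof}

\begin{prop}\label{prop:high}
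If $g\geq6$, then $\HH_{d_g}\neq\emptyset$.
\end{prop}

\begin{proof}
Put $d:=d_g$ and $k:=g+1-d=\lfloor g/2\rfloor\geq3$. Let $\{S_t\}_{t\in\PP^1}$ be a general Lefschetz pencil of hyperplane sections, with base curve $C$. Each $S_t$ has at most one node, which is not on $C$, and its minimal resolution $\widetilde S_t$ is a $K3$ surface. By \eqref{eq:BN},
\begin{equation}\label{eq:extremal}
h^0(\xi)\geq2\ \text{ and }\ h^1(\xi)\geq k\quad\Longrightarrow\quad h^0(\xi)=2,\ \ h^1(\xi)=k,\ \ \deg\xi=d
\end{equation}
for $\xi\in\Pic(C)$. So $C$ has no pencil of degree less than $d$, and every $\xi\in W:=W^1_d(C)$ is a base point free pencil.

\smallskip
\emph{Step 1. It suffices to write $H=A+B$ on some $\widetilde S_t$, with $h^0(A)\geq k$ and $h^0(B)\geq2$.}

We may move the fixed part of $|B|$ to $A$. The sections of $A$ and of $B$ restrict injectively to $C$, so \eqref{eq:extremal} gives $h^0(B)=2$, $h^0(A)=k$ and $B\cdot H=d$. A complete pencil without fixed components on a $K3$ surface is an elliptic fibration \cite{SD}. Let $E\in|B|$ be a smooth fiber.

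If $S_t$ has a node, with exceptional curve $\Delta$, then $E\cdot\Delta\leq1$. Otherwise $(E+\Delta)^2\geq2$ and $h^0(E+\Delta)\geq3$, whereas $H^0(E+\Delta)$ injects into $H^0(B|_C)$ because $d<2g-2$. So $E$ embeds in $X$. Finally $h^0(\I_{E/X}(1))=1+h^0(A)=g+2-d$, whence $E\in\HH_d$.

\smallskip
\emph{Step 2. The bundles.}

Let $Y$ be the blow--up of $X$ along $C$, with the map $\pi:Y\to\PP^1$ whose fibers are the $S_t$. The exceptional divisor is $D=C\times\PP^1$, with normal bundle $\omega_C\boxtimes\O(-1)$. For $\xi\in W$ put $\eta:=\omega_C\otimes\xi^{-1}$, and let $\G_\xi$ be the dual of the kernel of the surjection $H^0(\xi)\otimes\O_Y\to\xi\boxtimes\O$. It is a rank--two bundle with determinant $\O_Y(D)$, and dualizing gives
\begin{equation}\label{eq:LM}
0\longrightarrow H^0(\xi)^*\otimes\O_Y\longrightarrow\G_\xi\longrightarrow\eta\boxtimes\O(-1)\longrightarrow0.
\end{equation}
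The last sheaf has no sections, so it is the cokernel of the evaluation map of $\G_\xi$. Thus \emph{$\G_\xi$ determines $\xi$}.

The pullback $G=G_{\xi,t}$ of $\G_\xi$ to $\widetilde S_t$ is Lazarsfeld's bundle, an extension of $\eta$ by $\O^{\oplus2}$. It has $c_1(G)=H$, $c_2(G)=d$ and $h^0(G^*)=0$. All sections of $\eta$ lift to $G$, so $h^0(G)=k+2$ and $G$ is generated by its sections outside a finite set. Consequently,
\begin{equation}\label{eq:quot}
h^0(J^{**})\geq2\quad\text{for every torsion free quotient $J$ of $G$ of rank one,}
\end{equation}
since the line bundle $J^{**}$ is nontrivial and is generated by its sections outside a finite set.

\smallskip
\emph{Step 3. Even genus.}

Choose $\xi\neq\xi'$ in $W$. Riemann--Roch gives $\chi(G_{\xi,t}^*\otimes G_{\xi',t})=4k-(2g-2)=2$. By Serre duality there is, for every $t$, a nonzero map between the two bundles in one direction or the other. After possibly exchanging $\xi$ and $\xi'$, the vector bundle $\pi_*(\G_\xi^*\otimes\G_{\xi'})$ is therefore nonzero. Take a nonzero map
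\[ \varphi:\G_\xi\longrightarrow\G_{\xi'}\otimes\pi^*\O(m) \]
with $m$ minimal. Then $\varphi$ is nonzero on every fiber of $\pi$. Its determinant is a section of $\pi^*\O(2m)$. If this section vanished nowhere, we would have $m=0$ and $\G_\xi\cong\G_{\xi'}$, which is false. So it vanishes on a whole fiber $S_t$, where $\varphi$ has rank one.

On $\widetilde S_t$, let $A\subset G_{\xi',t}$ be the saturation of the image of $\varphi$, and set $B:=H-A$, $a:=h^0(A)$, $b:=h^0(B)$. Applying \eqref{eq:quot} to the image and to $G_{\xi',t}/A$ gives $a,b\geq2$. Also $a+b\geq h^0(G_{\xi',t})=k+2$, and $ab\leq2k$ by restriction to $C$ and \eqref{eq:BN}. Hence $(a-2)(b-2)\leq0$. So one of $a,b$ equals $2$ and the other is at least $k$, and Step 1 applies.

\smallskip
\emph{Step 4. Odd genus.}

Here $(g,k,d)=(7,3,5)$ or $(9,4,6)$. Restricting \eqref{eq:LM} to $C\times\{t\}$ gives an extension
\begin{equation}\label{eq:ext}
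0\longrightarrow\xi\otimes\det H^0(\xi)^*\longrightarrow G_{\xi,t}|_C\longrightarrow\eta\longrightarrow0.
\end{equation}
Suppose that it splits for some $(\xi,t)$. The kernel of the resulting surjection $G_{\xi,t}\to\xi$ is a rank--two bundle with trivial determinant and at least $k\geq3$ independent sections. Two generically independent sections would trivialize it, leaving only two independent sections. So its sections lie in a subsheaf of rank one. If $A$ is the saturation of this subsheaf in $G_{\xi,t}$, then $h^0(A)\geq k$, and $h^0(H-A)\geq2$ by \eqref{eq:quot}. Again Step 1 applies.

It remains to find such a pair $(\xi,t)$. The class of \eqref{eq:ext} lies in $H^1(\xi\otimes\eta^{-1})=H^0(\eta^2)^*$, up to the factor $\det H^0(\xi)^*$. Since all sections of $\eta$ lift, it annihilates the image of
\[ \mu:\Sym^2H^0(\eta)\longrightarrow H^0(\eta^2). \]
The map $\mu$ is injective. Indeed, as $k\leq4$, a nonzero element of its kernel would be a quadric of rank $3$ or $4$. Its rulings would give two pencils on $C$, possibly equal, of total degree at most $\deg\eta=3k-2<2d$, which is impossible. So $\coker\mu$ has dimension $(4k-4)-\binom{k+1}2=2$.

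Let $p:C\times W\to W$ be the projection and $\cL$ a Poincar\'e bundle, trivial on some $\{x\}\times W$. Put
\[ \cM:=\omega_C\otimes\cL^{-1},\qquad \cU:=p_*\cL,\qquad \cQ:=\coker\bigl(\Sym^2p_*\cM\to p_*(\cM^2)\bigr). \]
Performing Step 2 with $\cL$ in place of $\xi$, we see that the classes of \eqref{eq:ext} form a section of the rank--two bundle $(\cQ^*\otimes\det\cU^*)\boxtimes\O(1)$ on the surface $W\times\PP^1$. Its second Chern class is $-\deg\cQ-2\deg\cU$, and we only need to check that this is nonzero.

We have $c_1(\cL)^2=-2\theta$, where $\theta>0$ is the degree of the theta divisor on $W$ \cite[Ch.~VIII, \S2]{ACGH}. The surjection $p^*\cU\to\cL$ gives $c_2(p^*\cU^*\otimes\cL)=0$, that is, $\deg\cU=-2\theta/d$. Grothendieck--Riemann--Roch and the duality $p_*\cM\cong(R^1p_*\cL)^*$ give
\[ \deg p_*\cM=-\theta-\deg\cU=-k\theta/d,\qquad \deg p_*(\cM^2)=-4\theta. \]
As $\deg\Sym^2p_*\cM=(k+1)\deg p_*\cM$, we obtain
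\[ -\deg\cQ-2\deg\cU=\bigl(4d+4-k(k+1)\bigr)\,\theta/d. \]
This equals $12\theta/5$ for $g=7$ and $4\theta/3$ for $g=9$. So the section has a zero.
\end{proof}

\subsection{The inductive step}\label{ss:ind}

\begin{prop}\label{prop:step}
Let $E\in\HH_d$ with $d\leq g+1$, and let $\F$ and $V$ be as in \S\ref{sec:ell}.
\begin{itemize}
\item[(i)] Let $R$ be the surface swept out by a component $\LL'$ of $\LL$. Assume that $d\leq g-1$, or that $d=g$ and $R$ is not of the form $\{s\wedge s'=0\}$ with $s,s'\in V$. Then $\HH_{d+1}\neq\emptyset$, and it contains a good curve if $E$ is good.
\item[(ii)] If $E$ is good, then $\HH_{d+2}\neq\emptyset$, and it contains a good curve if $d\leq g-1$.
\end{itemize}
\end{prop}

\begin{proof}
Set $e=1$ in (i) and $e=2$ in (ii). We first find a smooth rational curve $\Gamma$ of degree $e$ and a subbundle $M\cong\O_{\PP^1}(1)$ of $\F|_\Gamma$ such that
\[ V_\Gamma:=\ker\bigl(V\to H^0(\F|_\Gamma/M)\bigr) \]
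has the following properties:
\begin{itemize}
\item[(1)] $\dim V_\Gamma=\max\{1,\dim V-e\}$;
\item[(2)] for general $s\in V_\Gamma$, the curve $E_s$ belongs to $\HH_d$ and misses the general deformation of $\Gamma$.
\end{itemize}
Since (2) is an open condition, it suffices to check it for one $s$.

In case (i), let $\ell\in\LL'$ be general. By (A), $V$ generates $\F|_\ell$ generically. So $\F|_\ell\cong\O_{\PP^1}(1)\oplus\O_{\PP^1}$, and $V_\ell$ is a hyperplane in $V$, consisting of the sections that vanish somewhere on $\ell$. Suppose that $V_\ell$ is a fixed hyperplane $V_0$. Then $s\wedge s'$ vanishes on $R$ for all $s,s'\in V_0$. If $d\leq g-1$, then $\dim V_0\geq3$ and $R$ lies in two hyperplanes, which is impossible. If $d=g$, this contradicts the assumption on $R$. So $V_\ell$ varies with $\ell$. A general $s\in V$ therefore lies in $V_\Gamma$ for some line $\Gamma$ that is general in $\LL'$, but not in all the $V_\ell$. This gives (1) and (2).

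In case (ii), let $\Gamma\in\Con$ be general. By (B) it meets some $E_s\in\HH_d$. By \eqref{eq:balanced}, $s|_\Gamma$ lies in a subbundle $M\cong\O_{\PP^1}(1)$ with quotient $\O_{\PP^1}(1)$, and (2) holds. If $\dim V\geq3$, then $V$ generates this quotient by (A), so it maps onto $H^0(\O_{\PP^1}(1))$. If $V=\langle s,s'\rangle$, then $s\wedge s'$ does not vanish on $\Gamma$, so $V_\Gamma=\langle s\rangle$. This gives (1).

Now let $s\in V_\Gamma$ be general. The scheme $E_s\cap\Gamma$ is the zero scheme of a nonzero section of $M$, hence one reduced point. So $Z:=E_s\cup\Gamma$ is a one--nodal curve of degree $d+e$ and arithmetic genus one. The form $s\wedge s'$ vanishes on $\Gamma$ if and only if $s'\in V_\Gamma$. By \eqref{eq:wedge} and (1),
\[ h^0(\I_{Z/X}(1))=\dim V_\Gamma-1=\max\{0,\,g+2-(d+e)\}. \]
The curve $Z$ moves in a family of dimension at least $d+e$. Its singular small deformations are unions of a deformation of $E_s$ and a deformation of $\Gamma$ that meet. We know from \S\ref{sec:ell} that $\dim\HH_d=d$, so by (2) these unions depend on fewer than $d+e$ parameters. Hence $Z$ deforms to a smooth elliptic curve $E'$, which lies in $\HH_{d+e}$ by semicontinuity.

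Finally, assume that $E$ is good, and in case (ii) that $d\leq g-1$. Then $\dim V_\Gamma\geq2$. A general $q\in\Con$ misses $\Gamma$. By (B) and \eqref{eq:balanced}, we can choose $s$ above so that $q$ meets $E_s$ in one reduced point. Move this point with the smoothing of $Z$, and move $q$ with it. By semicontinuity the resulting conic meets $E'$ in one reduced point, so $E'$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $\HH_d\neq\emptyset$ for all $d_g\leq d\leq g+3$.

Let $g\geq4$. We claim that $\HH_d\neq\emptyset$ for $d\leq g-1$, and that $\HH_{g-1}$ contains a good curve. For $g=4,5$ we have $d_g=g-1$, and this is Proposition \ref{prop:low}. For $g\geq6$ it follows from Propositions \ref{prop:high} and \ref{prop:step}(i) and Lemma \ref{lem:good}. The two parts of Proposition \ref{prop:step} then give good curves of degrees $g$ and $g+1$.

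Let $g=3$. A hyperplane section swept out by lines is a cone: it has finitely many singular points, and a line avoiding them has self--intersection $-2$ and cannot move. So by \S\ref{sec:basics} either some surface $R$ as in Proposition \ref{prop:step}(i) is not a hyperplane section, or there are at least two such surfaces. In either case we can choose $R$ and a line $\ell\subset X$ such that $R$ is not a hyperplane section containing $\ell$. Take a good cubic $E$ residual to $\ell$. Every hyperplane through $E$ contains $\ell$. By \eqref{eq:wedge}, all sections of $\F$ are therefore proportional along $\ell$, and every $s\wedge s'$ vanishes on $\ell$. So Proposition \ref{prop:step}(i) applies, and again we have good curves of degrees $g$ and $g+1$.

For every $g$, Proposition \ref{prop:step}(ii) now gives the degrees $g+2$ and $g+3$.

For $d\geq4$ the theorem follows from Proposition \ref{prop:unob}. For $d=3$ it follows from Proposition \ref{prop:cubics}. Indeed, the tangent space at $[E]$ has dimension $3+h^1(\N_{E/X})$, and when $g=3$ every line is residual to a smooth cubic, by Proposition \ref{prop:low}.
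\end{proof}

\section{Proof of Theorem \ref{thm:acm}}\label{sec:acm}

Let $E\in\HH_d$ and let $\F$ be as in \eqref{eq:serre}. That sequence and Serre duality show that $\F^*\cong\F(-1)$ has no cohomology, that $h^2(\F)=h^3(\F)=0$, and that $\chi(\F)=g+3-d$. Tensoring \eqref{eq:serre} by $\F^*$ gives $H^i(\F\otimes\F^*)\cong H^i(\F\otimes\I_{E/X})$. From
\[ 0\longrightarrow\F\otimes\I_{E/X}\longrightarrow\F\longrightarrow\N_{E/X}\longrightarrow0 \]
we get $h^3(\F\otimes\F^*)=0$ and $\chi(\F\otimes\F^*)=g+3-2d$. As $\F$ is simple,
\begin{equation}\label{eq:tangent}
h^1(\F\otimes\F^*)-(2d-g-2)=h^2(\F\otimes\F^*)\leq h^1(\N_{E/X}),
\end{equation}
with equality if $h^1(\F)=0$. Outside cases (a) and (b), choose $E$ with $h^1(\N_{E/X})=0$. The moduli space of stable bundles is then smooth of dimension $2d-g-2$ at $[\F]$.

If $d\leq g+2$, then $E$ is projectively normal. Hence $H^1(\F(t))=0$ for all $t$, and $\F$ is $ACM$ by duality.

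If $d=g+3$, then $h^0(\F)=1$. The nearby bundles that have a section come from $\HH_{g+3}$, which has dimension $g+3$, whereas the moduli space has dimension $g+4$. So a general deformation $\F'$ of $\F$ has no sections. By semicontinuity and $\chi(\F')=0$, neither $\F'$ nor $\F'(-1)$ has any cohomology, and by duality the same holds for $\F'(-2)$. Thus $\F'(1)$ is Ulrich and $\F'$ is $ACM$.

In cases (a) and (b), any bundle as in the theorem has $h^0\geq\chi=g$. By \eqref{eq:wedge} its sections vanish on plane cubics, and each of these determines the bundle and, up to a scalar, the section. The plane cubics in $X$ are parametrized by $\PP^3$ in case (a), and by a $\PP^2$--bundle over $\LL$ in case (b). So there is exactly one bundle in case (a), and one for each line in case (b). Each comes from a smooth cubic, and \eqref{eq:tangent} gives the tangent spaces. \qed

\section{Ulrich bundles of higher ranks}\label{sec:ulrich}

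\begin{proof}[Proof of Theorem \ref{thm:ulrich}]
Let $\E_1,\ldots,\E_h$ be general, pairwise non--isomorphic members of the family of stable Ulrich bundles $\F'(1)$ found in \S\ref{sec:acm}. By semicontinuity, for all $i,j$ we have
\[ \Ext^2(\E_i,\E_j)=\Ext^3(\E_i,\E_j)=0,\qquad \chi(\E_i^*\otimes\E_j)=-(g+3). \]
In particular $\Ext^1(\E_i,\E_j)\neq0$. The bundle $\E_0:=\bigoplus_{i=1}^h\E_i$ has a smooth versal deformation space $T$, with tangent space $\Ext^1(\E_0,\E_0)$. Its small deformations are Ulrich, hence semistable, of rank $2h$ and determinant $\O_X(3h)$.

Suppose that the general one is not stable. Consider the relative Quot scheme of nontrivial quotients with the same reduced Hilbert polynomial. It is proper over $T$ and dominates it, so it has dimension at least $\dim T$ at some point $\E_0\to\mathcal B$. The kernel $\mathcal A$ is the sum of some of the $\E_i$, and $\mathcal B$ is the sum of the others. So $\Hom(\mathcal A,\mathcal B)=0$. By \cite[Prop.~2.2.7]{HL}, the tangent space at this point then injects into the kernel of the projection
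\[ \Ext^1(\E_0,\E_0)\longrightarrow\Ext^1(\mathcal A,\mathcal B)\neq0. \]
This kernel has dimension less than $\dim T$, a contradiction.

So a general deformation $\E$ of $\E_0$ is stable, and $\Ext^2(\E,\E)=\Ext^3(\E,\E)=0$ by semicontinuity. The moduli space is therefore smooth at $[\E]$, of dimension $1-\chi(\E^*\otimes\E)=h^2(g+3)+1$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[BKM]{BKM} A.~Bayer, A.~Kuznetsov, E.~Macr\`i, \emph{Mukai bundles on Fano threefolds}, arXiv:2402.07154.

\bibitem[Be1]{Be1} A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 309--391.

\bibitem[Be2]{Be2} A.~Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. \textbf{4} (2018), 26--36.

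\bibitem[BF]{BF} M.~C.~Brambilla, D.~Faenzi, \emph{Moduli spaces of rank 2 ACM bundles on prime Fano threefolds}, Michigan Math. J. \textbf{60} (2011), 113--148.

\bibitem[CH]{CH} M.~Casanellas, R.~Hartshorne, \emph{Stable Ulrich bundles}, with an appendix by F.~Geiss and F.-O.~Schreyer, Internat. J. Math. \textbf{23} (2012), 1250083.

\bibitem[CFK]{CFK} C.~Ciliberto, F.~Flamini, A.~L.~Knutsen, \emph{Elliptic curves, ACM bundles and Ulrich bundles on prime Fano threefolds}, arXiv:2206.09986. Statements and numbering refer to the arXiv version.

\bibitem[HT]{HT} J.~Harris, Yu.~Tschinkel, \emph{Rational points on quartics}, Duke Math. J. \textbf{104} (2000), 477--500.

\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Is]{Is} V.~A.~Iskovskikh, \emph{Fano 3-folds II}, Math. USSR Izv. \textbf{12} (1978), 469--506.

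\bibitem[IP]{IP} V.~A.~Iskovskikh, Yu.~G.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KPS]{KPS} A.~Kuznetsov, Yu.~Prokhorov, C.~Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. \textbf{13} (2018), 109--185.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[LT]{LT} B.~Lehmann, S.~Tanimoto, \emph{Rational curves on prime Fano threefolds of index 1}, arXiv:1808.05590.

\bibitem[SD]{SD} B.~Saint-Donat, \emph{Projective models of $K3$ surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem[Vo1]{Vo1} C.~Voisin, \emph{Sur l'application de Wahl des courbes satisfaisant la condition de Brill--Noether--Petri}, Acta Math. \textbf{168} (1992), 249--272.

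\bibitem[Vo2]{Vo2} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
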